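\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathtools, mathrsfs}
\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}
\usepackage[margin=2cm]{geometry}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bff}{\boldsymbol}
\newcommand{\bb}{\mathbb}
\newcommand{\bu}{\bff{u}}
\newcommand{\bv}{\bff{v}}
\newcommand{\bw}{\bff{w}}
\newcommand{\by}{\bff{y}}
\newcommand{\bz}{\bff{z}}
\newcommand{\bg}{\bff{g}}
\newcommand{\bH}{\bff{H}}
\newcommand{\bU}{\bff{U}}
\newcommand{\bV}{\bff{V}}
\newcommand{\Pd}{\Phi_{\mathrm{d}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
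\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\nh}[2]{\|#1\|_{\bb{H}^{#2}}}
\newcommand{\inpro}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\dsym}{\operatorname{dist}^{\mathrm{sym}}}
\newcommand{\dimF}{\dim_{\mathrm{F}}}

\begin{document}

\title[Lipschitz families of exponential attractors]{Lipschitz families of exponential attractors for some fourth-order evolution equations and their second-order limits in up to three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Landau--Lifshitz--Baryakhtar equation, with anisotropy, demagnetising field and spin torques, and the convective Cahn--Hilliard/Allen--Cahn equation, in dimensions $d=1,2,3$. The coefficient $\ep$ of the fourth-order term ranges over $[0,1]$. We construct exponential attractors whose dimension and rate of attraction are uniform in $\ep$, and which are Lipschitz continuous in $\ep$ on the whole interval for the symmetric Hausdorff distance in $H^1$. An example shows that no H\"older exponent larger than one is possible. Previously, H\"older continuity at $\ep=0$ with an unspecified exponent had been obtained for $d\leq 2$ and linear anisotropy. Two ingredients are of independent interest. The limit problem, which is the Landau--Lifshitz--Bloch equation, has global strong solutions in three dimensions for data of arbitrary size. Secondly, the usual hypotheses which give H\"older continuous families of exponential attractors give Lipschitz continuous ones when the absorbing set is convex.
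\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the long-time behaviour of a family of fourth-order parabolic problems as the coefficient $\ep$ of the leading term varies over $[0,1]$, the singular value $\ep=0$ included. We determine the best H\"older exponent with which exponential attractors can depend on $\ep$, in every dimension $d\leq 3$.

Let $\mathscr{O}\subset\bb{R}^d$ be a bounded, connected, smooth domain with outer normal $\bff{n}$, and let $m\in\{1,3\}$. The unknown $\bu(t,x)\in\bb{R}^m$ solves
\begin{subequations}\label{equ:problem}
\begin{alignat}{2}
&\partial_t\bu=(\sigma-\ep\Delta)(\bH+\Pd\bu)-\gamma\bu\times(\bH+\Pd\bu)+\mathcal{R}(\bu)+\mathcal{S}(\bu)
&&\qquad\text{in }(0,\infty)\times\mathscr{O},\\
&\bH=\Delta\bu-\bff{f}(\bu)&&\qquad\text{in }(0,\infty)\times\mathscr{O},\\
&\bu(0)=\bu_0&&\qquad\text{in }\mathscr{O},\\
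&\partial_{\bff{n}}\bu=\bff{0},\quad \ep\,\partial_{\bff{n}}\bH=\bff{0}&&\qquad\text{on }(0,\infty)\times\partial\mathscr{O}.
\end{alignat}
\end{subequations}
Here $\bff{f}$ is a cubic polynomial containing the Ginzburg--Landau and anisotropy fields, $\Pd$ is the demagnetising operator, $\mathcal{R}$ is a convective term, and $\mathcal{S}$ is a source. They are specified in Section~\ref{subsec:assum}. For $m=3$, problem \eqref{equ:problem} is the Landau--Lifshitz--Baryakhtar (LLBar) equation \cite{Bar84} if $\ep>0$, and the Landau--Lifshitz--Bloch (LLB) equation \cite{Gar97} if $\ep=0$. For $m=1$ the cross products are absent, and one obtains the convective Cahn--Hilliard/Allen--Cahn equation \cite{KarKat07} and the convective Allen--Cahn equation, respectively.

The closest earlier work is that of Goldys, Soenjaya and Tran \cite{GST}, who formulated the problem in this generality, building on \cite{SoeTra23}. For fixed $\ep>0$ and $d\leq3$ they proved well-posedness and constructed global and exponential attractors, with the bound $C\ep^{-4d}$ for the dimension of the former. Their theorem on robustness \cite[Theorem~5.4]{GST} requires $d\leq2$ and a vanishing cubic anisotropy coefficient $\lambda_2$. It gives exponential attractors $\mathcal{M}_\ep$ of uniformly bounded dimension whose symmetric Hausdorff distance in $\bb{H}^1$ from $\mathcal{M}_0$ is at most $c\ep^k$, for some $k\in(0,1)$.

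The first obstacle to an extension to $d=3$ is the limit problem. Weak solutions of the LLB equation were constructed in \cite{Le16}. In three dimensions, the available results on strong solutions are local in time or need a smallness condition; see \cite{PenWan22, LeSoeTra24, Soe25}, and \cite{Soe26a, Soe26b} for related models. The exponent $k<1$ has a different origin, namely the abstract construction of robust exponential attractors \cite{EfeMirZel04, EfeYag05}; see the survey \cite{Zel23}, and \cite{BocMonSem26, ChaLi26} for recent uses. That construction balances the exponential divergence of two trajectories against the rate of attraction. It therefore yields only H\"older continuity, even when the semigroup is Lipschitz in the parameter. We are not aware of an earlier general construction without this loss.

We prove the following for all $d\leq3$, $m\in\{1,3\}$ and $\lambda_2\geq0$:
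\begin{enumerate}[(i)]
\item global existence and uniqueness of strong solutions for data of any size, with bounds uniform in $\ep\in[0,1]$; this includes the three-dimensional LLB equation (Theorem~\ref{the:sol});
\item existence of global attractors, with dimension bounded independently of $\ep\in[0,1]$ (Theorem~\ref{the:global} and Corollary~\ref{cor:dim});
\item an abstract theorem producing Lipschitz families of exponential attractors (Theorem~\ref{the:abstract});
\item our main result, the existence of exponential attractors with uniform dimension and uniform rate of attraction such that
\[
\dsym_{\bb{H}^1}(\mathcal{M}_\ep,\mathcal{M}_{\ep'})\leq C|\ep-\ep'|\qquad\text{for all }\ep,\ep'\in[0,1]
\]
(Theorem~\ref{the:main});
\item an instance of \eqref{equ:problem} for which no family of exponential attractors converges at a rate $O(\ep^k)$ with $k>1$ (Theorem~\ref{the:sharp}).
\end{enumerate}
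As in \cite{GST}, we keep a smallness condition on the coefficient $\chi$ of the self-advection term; ours is slightly weaker. For $\ep=0$ we do not claim uniqueness for data which are only in $\bb{H}^1$, but our attractors attract all weak solutions.

For (i), we use that the precession term drops out of the equation for $|\bu|^2$ when $\ep=0$. This bounds a heat potential of $|\nabla\bu|^2$, so that around every point the scaled energy is small at some controlled scale, and an excess decay argument gives H\"older continuity. The scheme comes from the regularity theory of quasilinear systems \cite{HilWid75, Str81, GiaStr81, GiaStr82}; see also \cite{Wie92}. A modulus of continuity then replaces the smallness of $\|\bu\|_{\bb{L}^\infty}$ in the $\bb{H}^2$ estimate of \cite{Soe25, Soe26a}. The bound passes to small $\ep>0$ by comparison with the limit problem, a strategy used for damped wave equations in \cite{Zel04}. For (iii), we start from the coverings of \cite{EfeMirZel00}, but replace their centres by Lipschitz curves in $\ep$ arranged in a tree. For (iv) one must also deal with the boundary layer caused by the loss of the condition $\partial_{\bff{n}}\bH=\bff{0}$ at $\ep=0$. It rules out uniform $\bb{H}^4$ bounds (Remark~\ref{rem:layer}), and we use a corrector instead. No estimate from \cite{GST} is needed in the proofs.

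\section{Preliminaries}

\subsection{Notations}
The spaces $\bb{L}^p$ and $\bb{H}^k$ consist of $\bb{R}^m$-valued functions on $\mathscr{O}$. We write $\|\cdot\|_p$ for the $\bb{L}^p$ norm, and $\|\cdot\|$ and $\inpro{\cdot}{\cdot}$ for the norm and scalar product of $\bb{L}^2$; the latter also denotes duality pairings. Let $A=-\Delta$ with Neumann conditions, let $\bb{V}^k=\mathrm{D}((I+A)^{k/2})$, and let $\bb{V}^{-k}$ be its dual. Thus
\[
\bb{V}^1=\bb{H}^1,\qquad \bb{V}^2=\{\bv\in\bb{H}^2:\partial_{\bff{n}}\bv=\bff{0}\},\qquad \bb{V}^3=\bb{H}^3\cap\bb{V}^2.
\]
On $\bb{V}^2$ and $\bb{V}^3$ the Sobolev norms are equivalent to $\|\bv\|+\|A\bv\|$ and $\|\bv\|+\|\nabla A\bv\|$, respectively. Repeated spatial indices are summed.

For subsets of a Banach space $X$ we put $\dist_X(Y,Z)=\sup_{y\in Y}\inf_{z\in Z}\|y-z\|_X$ and $\dsym_X(Y,Z)=\max\{\dist_X(Y,Z),\dist_X(Z,Y)\}$. The fractal dimension of a compact set is $\dimF Y=\limsup_{r\to0}\log N_r(Y)/\log(1/r)$, where $N_r(Y)$ is the least number of balls of radius $r$ covering $Y$. For sets of functions it is taken in $\bb{H}^1$ unless we say otherwise.

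Positive constants $c,C$ may depend on $\mathscr{O}$ and on the fixed data of the equation, and on further quantities which we indicate. They never depend on $\ep$.

\subsection{Formulation of the problem and assumptions}\label{subsec:assum}
For $m=1$ all cross products are omitted. We assume the following throughout.
\begin{enumerate}
\item $\ep\in[0,1]$, $\sigma>0$ and $\gamma\in\bb{R}$.
\item With $\kappa_2>0$, $\lambda_2\geq0$, $\kappa_1,\lambda_1\in\bb{R}$ and a unit vector $\bff{e}\in\bb{R}^m$,
\[
\bff{f}(\bff{p})=-\kappa_1\bff{p}+\kappa_2|\bff{p}|^2\bff{p}-\lambda_1(\bff{e}\cdot\bff{p})\bff{e}+\lambda_2(\bff{e}\cdot\bff{p})^3\bff{e}.
\]
Then $\bff{f}=\nabla F$ with $F(\bff{0})=0$, and $\bff{f}'(\bff{p})\geq\kappa_2|\bff{p}|^2-C$ as a quadratic form.
\item $\Pd$ is a linear operator bounded on $\bb{L}^2$, $\bb{H}^1$ and $\bb{H}^2$. This covers $\Pd=0$ and the demagnetising field \cite[Lemma~2.3]{CarFab01}.
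\item With $\bff{\nu}\in H^2(\mathscr{O};\bb{R}^d)$ and $\beta_1,\beta_2\in\bb{R}$,
\[
\mathcal{R}(\bu)=\begin{cases}
\beta_1(\bff{\nu}\cdot\nabla)\bu+\chi\bu\sum_{i=1}^d\partial_i\bu,& m=1,\\
\beta_1(\bff{\nu}\cdot\nabla)\bu+\beta_2\bu\times(\bff{\nu}\cdot\nabla)\bu+\chi\nabla\cdot(\bu\otimes\bu),& m=3,
\end{cases}
\qquad\text{where}\quad 3\chi^2<2\kappa_2\sigma^2.
\]
\item $\mathcal{S}:\bb{R}^m\to\bb{R}^m$ satisfies $|\mathcal{S}(\bff{p})-\mathcal{S}(\bff{q})|\leq C(1+|\bff{p}|+|\bff{q}|)|\bff{p}-\bff{q}|$.
\end{enumerate}
These conditions are implied by those of \cite{GST}, where $2\chi^2<\kappa_2\sigma^2$ and $(\kappa_1+\lambda_1)\ep<\sigma$ are assumed. Put
\begin{gather*}
\bff{G}(\bu)=\sigma\Pd\bu-\gamma\bu\times\Pd\bu+\mathcal{R}(\bu)+\mathcal{S}(\bu),\\
\bg_0(\bu)=-\sigma\bff{f}(\bu)+\gamma\bu\times\bff{f}(\bu)+\bff{G}(\bu),\qquad
\bg_1(\bu)=\Delta\bff{f}(\bu)-\Delta\Pd\bu.
\end{gather*}
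If $\bu\in\bb{V}^2$, then $\bff{f}(\bu)\in\bb{V}^2$. Hence \eqref{equ:problem} takes the form
\begin{equation}\label{equ:E}
\partial_t\bu+(\sigma+\ep A)A\bu-\gamma\bu\times A\bu=\bg_0(\bu)+\ep\bg_1(\bu).
\end{equation}

\begin{definition}
A \emph{weak solution} on $[0,T]$ is a function $\bu\in C([0,T];\bb{H}^1)\cap L^2(0,T;\bb{V}^2)$ which satisfies \eqref{equ:E} in $L^2(0,T;\bb{V}^{-2})$. It is a \emph{strong solution} if moreover
\[
\bu\in C([0,T];\bb{V}^2)\cap L^2(0,T;\bb{V}^3)\cap H^1(0,T;\bb{L}^2)\quad\text{and}\quad\ep\bu\in L^2(0,T;\bb{V}^4).
\]
A solution is \emph{global} if it is a solution on $[0,T]$ for every $T$.
\end{definition}

For $\ep>0$, the trajectories of the semigroup on $\bb{H}^1$ studied in \cite{GST} are global weak solutions in this sense.

\subsection{Auxiliary results}
We use the embeddings $\bb{H}^1\subset\bb{L}^6$ and $\bb{H}^2\subset C^{1/2}(\overline{\mathscr{O}})$, and the Gagliardo--Nirenberg inequalities
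\begin{gather}
\|\bv\|_3^2\leq C\|\bv\|\nh{\bv}{1},\qquad
\|\bv\|_\infty^2\leq C\nh{\bv}{1}\nh{\bv}{2},\qquad
\nh{\bv}{1}^2+\|\nabla\bv\|_4^2\leq C\|\bv\|_\infty\nh{\bv}{2},\label{equ:GN1}\\
\|\nabla\bv\|_6\leq C\|\bv\|_\infty^{2/3}\nh{\bv}{3}^{1/3},\qquad
\|\Delta\bv\|_3\leq C\|\bv\|_\infty^{1/3}\nh{\bv}{3}^{2/3}.\label{equ:GN2}
\end{gather}
We also need the following bounds on the kernel $p_t$ of the scalar Neumann semigroup $e^{-\sigma tA}$, valid for $0<t\leq T$ and $x,x'\in\overline{\mathscr{O}}$ (see \cite{GyrSal11, ChoKay15}):
\begin{equation}\label{equ:kernel}
c_Tt^{-d/2}e^{-C_T|x-x'|^2/t}\leq p_t(x,x')\leq C_Tt^{-d/2}.
\end{equation}
Since $p_t(x,\cdot)$ has integral one, they imply $\|e^{-\sigma tA}\|_{L^2\to L^\infty}\leq C_Tt^{-3/4}$.

\begin{lemma}\label{lem:nonlin}
Let $\bu,\bv\in\bb{V}^2$ and $\bw=\bu-\bv$. Then
\begin{gather}
\bu\cdot\bg_0(\bu)-\sigma|\nabla\bu|^2\leq C-c\big(|\nabla\bu|^2+|\bu|^4\big)+\sigma|\bu||\Pd\bu|\quad\text{a.e. in }\mathscr{O},\label{equ:pointwise}\\
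\|\bg_0(\bu)\|\leq C(1+\|\bu\|_\infty^2)(1+\nh{\bu}{1}^2),\qquad
\|\bg_1(\bu)\|\leq C(1+\|\bu\|_\infty^2)\nh{\bu}{2},\label{equ:gL2}\\
\nh{\bg_0(\bu)}{1}\leq C(1+\|\bu\|_\infty^4)(1+\nh{\bu}{2}).\label{equ:gH1}
\end{gather}
If $\nh{\bv}{2}\leq R$, then
\begin{equation}\label{equ:g0lip}
\|\bg_0(\bu)-\bg_0(\bv)\|\leq C_R(1+\|\bu\|_\infty^3)\|\bw\|+C_R(1+\|\bu\|_\infty)\nh{\bw}{1}.
\end{equation}
If also $\nh{\bu}{2}\leq R$, then
\begin{equation}\label{equ:g1lip}
\|\bg_1(\bu)-\bg_1(\bv)\|\leq C_R\nh{\bw}{2}.
\end{equation}
\end{lemma}

\begin{proof}
For $m=3$ we have $\bu\cdot(\nabla\cdot(\bu\otimes\bu))=(|\bu|^2\delta_{ij}+u_iu_j)\partial_ju_i$, and the matrix in brackets has Frobenius norm at most $\sqrt6|\bu|^2$. For $m=1$ the corresponding factor is $\sqrt d|\bu|^2$. The cross products are orthogonal to $\bu$. Hence the left side of \eqref{equ:pointwise} is at most
\[
-\Big(\sigma|\nabla\bu|^2-\sqrt6|\chi||\bu|^2|\nabla\bu|+\sigma\kappa_2|\bu|^4\Big)+C\big(1+|\bu|^3+|\bu||\nabla\bu|\big)+\sigma|\bu||\Pd\bu|.
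\]
The first bracket is a positive definite form in $(|\nabla\bu|,|\bu|^2)$ by the assumption on $\chi$. Young's inequality gives \eqref{equ:pointwise}.

The remaining bounds follow from the product rule and H\"older's inequality. For \eqref{equ:gL2} use $\||\bu|^4\|\leq\|\bu\|_\infty^2\|\bu\|_4^2$ and $|\Delta\bff{f}(\bu)|\leq C(1+|\bu|^2)|\Delta\bu|+C|\bu||\nabla\bu|^2$, together with the last inequality in \eqref{equ:GN1}. For \eqref{equ:gH1}, that inequality bounds $\||\nabla\bu|^2\|$ and $\||\nabla\bu||\Pd\bu|\|$ by $C\|\bu\|_\infty\nh{\bu}{2}$, while $\||\nabla\bff{\nu}||\nabla\bu|\|\leq C\nh{\bu}{2}$. For \eqref{equ:g0lip}, write the difference of each bilinear term $b$ as $b(\bu,\bw)+b(\bw,\bv)$, with the derivative or $\Pd$ acting on the second argument, and use $\||\bw||\nabla\bv|\|\leq C_R\nh{\bw}{1}$. Finally, \eqref{equ:g1lip} holds because $\bb{H}^2$ is an algebra.
\end{proof}

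\begin{lemma}\label{lem:K}
Let $\bu\in\bb{V}^2$ with $\nh{\bu}{2}\leq R$, and put $\mathcal{K}\by=(\sigma+\ep A)\by-\gamma\bu\times\by$. If $\by\in\bb{H}^1$, $\ep\by\in\bb{V}^2$ and $\mathcal{K}\by=\bff{h}_1+\ep\bff{h}_2$, then
\[
\nh{\by}{1}+\nh{\ep\by}{2}\leq C_R\big(\nh{\bff{h}_1}{1}+\|\bff{h}_2\|\big).
\]
If $\ep>0$, then $\mathcal{K}:\bb{V}^2\to\bb{L}^2$ is invertible and $\|\mathcal{K}^{-1}\bff{h}\|\leq\sigma^{-1}\|\bff{h}\|$.
\end{lemma}

\begin{proof}
We have $\inpro{\mathcal{K}\by}{\by}=\sigma\|\by\|^2+\ep\|\nabla\by\|^2$. This gives the $\bb{L}^2$ bounds, and invertibility by the Lax--Milgram lemma. Testing with $A\by\in\bb{V}^{-1}$ gives
\[
\sigma\|\nabla\by\|^2+\ep\|A\by\|^2=\gamma\inpro{\partial_j\bu\times\by}{\partial_j\by}+\inpro{\nabla\bff{h}_1}{\nabla\by}+\ep\inpro{\bff{h}_2}{A\by},
\]
where the terms with $\ep$ are absent if $\ep=0$. The first term on the right is at most $C_R\|\by\|^{1/2}\nh{\by}{1}^{3/2}$. Young's inequality completes the proof.
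\end{proof}

\subsection{Faedo--Galerkin method}
\begin{lemma}\label{lem:local}
For every $R$ there are $\tau,R'>0$, independent of $\ep$, such that each $\bu_0\in\bb{V}^2$ with $\nh{\bu_0}{2}\leq R$ gives rise to a unique strong solution on $[0,\tau]$, and $\nh{\bu(t)}{2}\leq R'$ there. Every strong solution satisfies
\begin{equation}\label{equ:H2}
\ddt\big(\|\bu\|^2+\|A\bu\|^2\big)+c\nh{\bu}{3}^2+\ep\|A^2\bu\|^2
\leq C\|\nabla\bu\|_6^2\|A\bu\|_3^2+C(1+\|\bu\|_\infty^8)(1+\nh{\bu}{2}^2).
\end{equation}
\end{lemma}

\begin{proof}
Project \eqref{equ:E} onto the span of the first $n$ eigenfunctions of $A$ and test with $A^2\bu$, omitting the index $n$. Since $(\bu\times\partial_jA\bu)\cdot\partial_jA\bu=0$,
\[
\frac12\ddt\|A\bu\|^2+\sigma\|\nabla A\bu\|^2+\ep\|A^2\bu\|^2
=\gamma\inpro{\partial_j\bu\times A\bu}{\partial_jA\bu}+\inpro{\nabla\bg_0(\bu)}{\nabla A\bu}+\ep\inpro{\bg_1(\bu)}{A^2\bu}.
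\]
Add the identity obtained by testing with $\bu$, and use \eqref{equ:gL2} and \eqref{equ:gH1}. This gives \eqref{equ:H2} for the approximations. Moreover,
\begin{equation}\label{equ:crude}
\|\nabla\bu\|_6^2\|A\bu\|_3^2\leq C\nh{\bu}{2}^3\nh{\bu}{3},\qquad
\|\partial_t\bu\|\leq C(\nh{\bu}{2})+\ep\|A^2\bu\|.
\end{equation}
Thus $Y=1+\|\bu\|^2+\|A\bu\|^2$ satisfies $Y'\leq CY^5$. On an interval depending only on $R$ we obtain bounds for $\bu$ in $L^\infty(\bb{V}^2)\cap L^2(\bb{V}^3)\cap H^1(\bb{L}^2)$ and for $\sqrt\ep\,\bu$ in $L^2(\bb{V}^4)$. The Aubin--Lions lemma allows us to pass to the limit.

A solution in this class has $\bu\in L^2(\bb{V}^4)\cap H^1(\bb{L}^2)$ if $\ep>0$. If $\ep=0$, it has $\bu\in L^2(\bb{V}^3)\cap H^1(\bb{V}^1)$ by the equation. In both cases it is continuous in $\bb{V}^2$, and the computation above applies to it directly. Uniqueness follows from Lemma~\ref{lem:diffL2}.
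\end{proof}

\section{Uniform estimates}

We first derive two energy inequalities. We then show that a modulus of continuity controls the $\bb{H}^2$ norm, and that such a modulus is available when $\ep=0$.

\begin{proposition}\label{pro:energy}
Strong solutions satisfy
\begin{equation}\label{equ:L2}
\ddt\|\bu\|^2+c\Big(\nh{\bu}{1}^2+\|\bu\|_4^4+\ep\nh{\bu}{2}^2+\ep\big\||\bu||\nabla\bu|\big\|^2\Big)\leq C.
\end{equation}
If $K_0$ is large enough, the functional $\mathcal{E}(\bu)=\frac12\|\nabla\bu\|^2+\int_{\mathscr{O}}F(\bu)+K_0(1+\|\bu\|^2)$ satisfies $c(1+\nh{\bu}{1}^2)\leq\mathcal{E}(\bu)\leq C(1+\nh{\bu}{1}^4)$ and
\begin{align}
\ddt\mathcal{E}(\bu)+c\nh{\bu}{2}^2&\leq C(1+\nh{\bu}{1}^2)\mathcal{E}(\bu)+C\big\||\bu||\nabla\bu|\big\|^2,\label{equ:H1}\\
\ddt\mathcal{E}(\bu)+c\nh{\bu}{2}^2&\leq C\mathcal{E}(\bu)^3.\label{equ:H1loc}
\end{align}
\end{proposition}

\begin{proof}
Test \eqref{equ:E} with $\bu$ and use \eqref{equ:pointwise}. By the lower bound on $\bff{f}'$ and $\|\nabla\bu\|^2\leq\|\bu\|\|A\bu\|$,
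\[
\inpro{\bg_1(\bu)}{\bu}\leq-\kappa_2\big\||\bu||\nabla\bu|\big\|^2+C\|\nabla\bu\|^2+C\nh{\bu}{2}\|\bu\|
\leq-\kappa_2\big\||\bu||\nabla\bu|\big\|^2+\tfrac12\|A\bu\|^2+C\|\bu\|^2.
\]
Multiples of $\|\bu\|^2$ are absorbed by the quartic term, and \eqref{equ:L2} follows.

Next, write the equation as $\partial_t\bu=(\sigma+\ep A)\bH-\gamma\bu\times\bH+\bff{G}(\bu)-\ep\Delta\Pd\bu$ and test with $\bH$. This gives
\[
\ddt\Big(\frac12\|\nabla\bu\|^2+\int_{\mathscr{O}}F(\bu)\Big)+\frac\sigma2\|\bH\|^2
\leq C\|\bff{G}(\bu)\|^2+C\ep\nh{\bu}{2}^2,
\]
where $\|\bff{G}(\bu)\|^2\leq C(1+\nh{\bu}{1}^4+\||\bu||\nabla\bu|\|^2)$. Also $\|A\bu\|^2\leq\|\bH\|\|A\bu\|+C\|\nabla\bu\|^2$, because $\bff{f}'\geq-C$. Adding $K_0$ times \eqref{equ:L2} absorbs $C\ep\nh{\bu}{2}^2$ and proves \eqref{equ:H1}. Finally, \eqref{equ:H1loc} follows from $\||\bu||\nabla\bu|\|^2\leq\|\bu\|_6^2\|\nabla\bu\|_3^2\leq C\nh{\bu}{1}^3\nh{\bu}{2}$.
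\end{proof}

For $N,\eta>0$ let $Z(N,\eta)=\{\bff{\phi}+\bff{\psi}:\nh{\bff{\phi}}{3}\leq N,\ \|\bff{\psi}\|_\infty\leq\eta\}$. By the Arzel\`a--Ascoli theorem, for every $\eta$ a bounded subset of $C^\alpha(\overline{\mathscr{O}})$ lies in $Z(N,\eta)$ for some $N$.

\begin{proposition}\label{pro:cond}
There is $\eta\in(0,1]$ with the following property. Let $\bu$ be a strong solution on $[0,T']\subset[0,T]$ with $\nh{\bu_0}{2}\leq R$ and $\bu(t)\in Z(N,\eta)$ for all $t$. Then $\nh{\bu(t)}{2}\leq C(R,N,T)$ on $[0,T']$.
\end{proposition}

\begin{proof}
For a.e.\ $t$ write $\bu=\bff{\phi}+\bff{\psi}$ as above, and put $Y=\nh{\bu}{3}+N\geq\nh{\bff{\psi}}{3}$. Applying \eqref{equ:GN2} to $\bff{\psi}$,
\[
\|\nabla\bu\|_6\|A\bu\|_3\leq C\big(\eta^{2/3}Y^{1/3}+N\big)\big(\eta^{1/3}Y^{2/3}+N\big)\leq C\eta Y+C_N(1+Y^{2/3}).
\]
For $\eta$ small, independently of $N$, the first term on the right of \eqref{equ:H2} is therefore at most $c\nh{\bu}{3}^2+C_N$. Since $\|\bu\|_\infty\leq C_N$, Gronwall's lemma applies.
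\end{proof}

\begin{proposition}\label{pro:holder}
Let $\ep=0$, and let $\bu$ be a strong solution on $[0,T']\subset[0,T]$ with $\nh{\bu_0}{2}\leq R$. There are $\alpha\in(0,\frac12]$ and $C$, depending only on $R$ and $T$, such that $\|\bu(t)\|_{C^\alpha(\overline{\mathscr{O}})}\leq C$ on $[0,T']$.
\end{proposition}

\begin{proof}
Constants in this proof depend on $R$ and $T$. By Lemma~\ref{lem:local} it suffices to consider times $t\geq\tau$.

\emph{Step 1: a potential estimate.} The function $|\bu|^2$ satisfies the Neumann condition and
\[
(\partial_t-\sigma\Delta)|\bu|^2=2\bu\cdot\bg_0(\bu)-2\sigma|\nabla\bu|^2\leq C-2c|\nabla\bu|^2+2\sigma|\bu||\Pd\bu|.
\]
By \eqref{equ:L2}, $\Pd\bu$ is bounded in $\bb{L}^2$. Duhamel's formula and the $L^2\to L^\infty$ bound following \eqref{equ:kernel} give, for $t\leq T'$ and $x\in\overline{\mathscr{O}}$,
\[
|\bu(t,x)|^2+2c\int_0^t\!\!\int_{\mathscr{O}}p_{t-s}(x,x')|\nabla\bu(s,x')|^2\,\mathrm{d}x'\ds\leq C+C\sup_{s\leq T'}\|\bu(s)\|_\infty.
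\]
Taking the supremum of the first term, we conclude that
\begin{equation}\label{equ:potential}
\|\bu(t)\|_\infty\leq C,\qquad\int_0^t\!\!\int_{\mathscr{O}}p_{t-s}(x,x')|\nabla\bu(s,x')|^2\,\mathrm{d}x'\ds\leq C.
\end{equation}
Now \eqref{equ:H1}, \eqref{equ:L2} and Gronwall's lemma bound $\nh{\bu(t)}{1}$. By \eqref{equ:gL2}, $\|\bg_0(\bu(t))\|\leq C$.

\emph{Step 2: local coordinates.} With $a(\bff{p})\bff{q}=\sigma\bff{q}-\gamma\bff{p}\times\bff{q}$, the equation reads $\partial_t\bu=\partial_j(a(\bu)\partial_j\bu)+\bg_0(\bu)$. Cover $\overline{\mathscr{O}}$ by finitely many relatively open sets $\Theta(B_1)$, where $B_r\subset\bb{R}^d$ denotes a ball and $\Theta:B_2\to\overline{\mathscr{O}}$ is of one of two types. Either $\Theta$ is an affine interior chart, or
\[
\Theta(y',y_d)=\xi(y')-\mu|y_d|\,\bff{n}(\xi(y')),
\]
with $\xi$ a local parametrisation of $\partial\mathscr{O}$ and $\mu>0$ small. In the second case the metric $\mathsf{g}=D\Theta^{\top}D\Theta$ has $\mathsf{g}_{id}=0$ for $i<d$, so it is even in $y_d$ and Lipschitz on $B_2$. Put $\rho=\sqrt{\det\mathsf{g}}$ and $b=\rho\,\mathsf{g}^{-1}$. By the Neumann condition, $\bU=\bu\circ\Theta$ is a weak solution of
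\begin{equation}\label{equ:chart}
\rho\,\partial_t\bU=\partial_i\big(b^{ij}a(\bU)\partial_j\bU\big)+\bff{h}
\end{equation}
in $(0,T')\times B_2$, with $\bff{h}=\rho\,\bg_0(\bu)\circ\Theta$. By Step 1, the hypotheses of Lemma~\ref{lem:excess} hold with some $M=M(R,T)$. Let $\theta$ and $\eta_1$ be the constants of that lemma.

\emph{Step 3: the excess is small at some scale.} Fix $t_0\in[\tau,T']$ and $y_0\in B_1$. For $r\leq r_0\leq\min\{1,\sqrt\tau\}$ put $Q_r=(t_0-r^2,t_0)\times B_r(y_0)$, and define the excess $X(r)$ on these cylinders by \eqref{equ:excess}. For $\vartheta\in(0,\frac12)$ let
\[
r_j=\vartheta^jr_0,\qquad Q_j'=(t_0-r_j^2,t_0-r_{j+1}^2)\times B_{r_j}(y_0),\qquad e_j=r_j^{-d}\int_{Q_j'}|\nabla\bU|^2.
\]
By \eqref{equ:kernel}, $p_{t_0-s}(\Theta(y_0),\Theta(y))\geq c_\vartheta r_j^{-d}$ for $(s,y)\in Q_j'$. The $Q_j'$ are disjoint in time, and $\Theta$ is at most two-to-one, with Jacobian bounded below. Hence \eqref{equ:potential} gives
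\begin{equation}\label{equ:sum}
\sum_{j\geq0}e_j\leq C_\vartheta.
\end{equation}
Let $\zeta$ be a standard cut-off function in $B_{r_j}(y_0)$ and put $\bff{m}(t)=\int\rho\zeta\bU(t)/\int\rho\zeta$. Testing \eqref{equ:chart} with $\zeta$ shows that, for $t,t'$ in the time interval of $Q_j'$,
\[
|\bff{m}(t)-\bff{m}(t')|\leq Cr_j^{-d-1}\int_{Q_j'}|\nabla\bU|+Cr_j^{2-d/2}\leq C\big(e_j^{1/2}+r_j^{1/2}\big).
\]
Together with Poincar\'e's inequality at fixed time, this gives $r_j^{-d-2}\int_{Q_j'}|\bU-\bff{m}(t')|^2\leq C(e_j+r_j)$. The rest of $Q_{r_j}$ has relative measure $\vartheta^2$, and $\bU$ is bounded. Therefore
\[
X(r_j)^2\leq C\big(e_j+\vartheta^2+r_0^{1/2}\big),
\]
with $C$ independent of $\vartheta$. Choose $\vartheta$ and $r_0$ so that $C(\vartheta^2+r_0^{1/2})\leq\eta_1^2/2$. By \eqref{equ:sum} there is $J$, independent of $(t_0,y_0)$, such that $X(r_j)\leq\eta_1$ for some $j\leq J$.

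\emph{Step 4: conclusion.} Iterating Lemma~\ref{lem:excess} gives $X(\theta^ir_j)\leq2^{-i}\eta_1$ for all $i\geq0$. Hence $X(r)\leq Cr^\alpha$ for $r\leq r_J$, where $\alpha=\log2/\log(1/\theta)<\frac12$. Since $\bU$ is continuous, summation over dyadic scales shows that $\bU(t_0,y_0)$ differs from the mean of $\bU$ over $Q_r$ by at most $Cr^\alpha$. If $|y_0-y_1|\leq r$, the cylinder of radius $r$ at $(t_0,y_1)$ lies in the cylinder of radius $2r$ at $(t_0,y_0)$. Comparing the two means gives $|\bU(t_0,y_0)-\bU(t_0,y_1)|\leq Cr^\alpha$, as required.
\end{proof}

\begin{theorem}\label{the:sol}
Let $\ep\in[0,1]$ and $R,T>0$.
\begin{enumerate}
\item Every $\bu_0\in\bb{V}^2$ gives rise to a global strong solution $\bu(t)=S_\ep(t)\bu_0$, which is the only weak solution with this initial value. If $\nh{\bu_0}{2}\leq R$, then
\begin{equation}\label{equ:strongbound}
\sup_{[0,T]}\nh{\bu}{2}^2+\int_0^T\big(\nh{\bu}{3}^2+\|\partial_t\bu\|^2\big)\dt\leq C(R,T).
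\end{equation}
\item Every $\bu_0\in\bb{H}^1$ gives rise to a global weak solution. Every global weak solution is strong on compact subintervals of $(0,\infty)$. If $\nh{\bu_0}{1}\leq R$, it satisfies
\begin{equation}\label{equ:weakbound}
\sup_{[0,T]}\nh{\bu}{1}^2+\int_0^T\big(\nh{\bu}{2}^2+\|\bu\|_\infty^4\big)\dt\leq C(R,T).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Uniqueness follows from Lemma~\ref{lem:diffL2}. It suffices to bound $\nh{\bu}{2}$ on every interval $[0,T']\subset[0,T]$ on which the strong solution exists. Indeed, Lemma~\ref{lem:local} then continues the solution, and the integral in \eqref{equ:strongbound} is bounded by means of \eqref{equ:H2} and \eqref{equ:crude}. We distinguish three cases.

\emph{The case $\ep=0$.} By Proposition~\ref{pro:holder} the solution stays in $Z(N,\eta/2)$ for some $N=N(R,T)$. Proposition~\ref{pro:cond} applies. Call this solution $\bv$, and let $R_2\geq R$ be the bound given by Proposition~\ref{pro:cond} for $(R,N,T)$.

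\emph{Small $\ep>0$.} Let $\bu$ have the same initial value as $\bv$, and suppose that $\nh{\bu}{2}\leq R_2+1$ on $[0,T']$. Lemma~\ref{lem:diffL2} gives $\|\bu-\bv\|\leq C\ep$ there. By interpolation,
\[
\|\bu-\bv\|_\infty\leq C\|\bu-\bv\|^{1/4}\nh{\bu-\bv}{2}^{3/4}\leq C(R,T)\,\ep^{1/4}.
\]
For $\ep\leq\ep_0(R,T)$ this is at most $\eta/2$. Then $\bu(t)\in Z(N,\eta)$, and so $\nh{\bu}{2}\leq R_2$ on $[0,T']$. By continuity, $\nh{\bu}{2}\leq R_2$ holds as long as $\bu$ exists in $[0,T]$.

\emph{The case $\ep\geq\ep_0$.} Here \eqref{equ:L2} bounds the time integrals of $\nh{\bu}{1}^2$ and $\||\bu||\nabla\bu|\|^2$. Then \eqref{equ:H1} bounds $\bu$ in $L^\infty(\bb{H}^1)\cap L^2(\bb{H}^2)$, and hence in $L^4(\bb{L}^\infty)$ by \eqref{equ:GN1}. Test \eqref{equ:E} with $A^2\bu$, and absorb this factor into $\ep\|A^2\bu\|^2$. By \eqref{equ:gL2},
\[
\ddt\|A\bu\|^2\leq C(R,T)\,\ep_0^{-1}(1+\|\bu\|_\infty^4)(1+\|A\bu\|^2).
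\]
Gronwall's lemma finishes the proof of (1).

(2) Consider first a strong solution with $\nh{\bu_0}{1}\leq R$. By \eqref{equ:H1loc} there is $\tau_1=\tau_1(R)\in(0,1]$ such that
\begin{equation}\label{equ:short}
\mathcal{E}(\bu(t))+c\int_0^t\nh{\bu}{2}^2\ds\leq\mathcal{E}(\bu_0)+C_Rt\qquad\text{for }t\leq\tau_1.
\end{equation}
Thus $\nh{\bu(t_1)}{2}\leq C_R$ for some $t_1\leq\tau_1$. Applying (1) from time $t_1$, and then \eqref{equ:GN1}, gives \eqref{equ:weakbound}. A weak solution satisfies $\bu(s)\in\bb{V}^2$ for a.e.\ $s$, and is strong from each such time on by (1). Letting $s\to0$ proves \eqref{equ:weakbound} for it.

For existence, approximate $\bu_0$ in $\bb{H}^1$ by elements of $\bb{V}^2$. By \eqref{equ:weakbound}, the strong solutions are bounded in $L^\infty(\bb{H}^1)\cap L^2(\bb{V}^2)\cap H^1(\bb{V}^{-2})$. A subsequence converges in $C([0,T];\bb{L}^2)\cap L^2(0,T;\bb{H}^1)$ for every $T$, and the limit solves \eqref{equ:E}. It is strong for $t>0$ by Lemma~\ref{lem:diffL2}. It is weakly continuous in $\bb{H}^1$ and inherits \eqref{equ:short}, so it is strongly continuous at $t=0$.
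\end{proof}

\section{Global attractor}

\begin{proposition}\label{pro:absorb}
There is a closed ball $B$ of $\bb{V}^2$, independent of $\ep\in[0,1]$, such that every global weak solution satisfies $\bu(t)\in B$ for all $t\geq3$.
\end{proposition}

\begin{proof}
By \eqref{equ:L2}, $\ddt\|\bu\|^2+c\|\bu\|^4\leq C$ for $t>0$. Hence $\|\bu(t)\|\leq C$ for $t\geq1$, whatever the initial value. Fix $t\geq1$. Integrating \eqref{equ:L2}, we find $t_1\in[t,t+1]$ with $\nh{\bu(t_1)}{1}\leq C$. By \eqref{equ:weakbound} there is $t_2\in[t_1,t_1+1]$ with $\nh{\bu(t_2)}{2}\leq C$. Then \eqref{equ:strongbound} with $T=2$ bounds $\nh{\bu(t+2)}{2}$.
\end{proof}

From now on $B$ denotes this ball. The next estimate is obtained by differencing in time, which respects both boundary conditions.

\begin{proposition}\label{pro:reg}
If $\bu_0\in B$ and $\bu(t)=S_\ep(t)\bu_0$, then
\[
\sup_{[1,6]}\nh{\bu}{3}+\operatorname*{ess\,sup}_{[1,6]}\nh{\partial_t\bu}{1}+\int_1^6\nh{\partial_t\bu}{2}^2\dt\leq C.
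\]
\end{proposition}

\begin{proof}
For $h,s\in(0,\frac12)$ put $D_h\bu=(\bu(\cdot+h)-\bu)/h$, and apply Lemma~\ref{lem:smooth} to $\bu(s+h+\cdot)$ and $\bu(s+\cdot)$. This gives
\[
\sup_{[1,6]}\nh{D_h\bu}{1}^2+\int_1^6\nh{D_h\bu}{2}^2\dt\leq C\|D_h\bu(s)\|^2.
\]
The integral of the right side over $s\in(0,\frac12)$ is at most $C\int_0^1\|\partial_t\bu\|^2\dt\leq C$. Letting $h\to0$ gives the bounds on $\partial_t\bu$. Next, \eqref{equ:E} reads
\[
\mathcal{K}A\bu=\big(\bg_0(\bu)-\partial_t\bu\big)+\ep\bg_1(\bu).
\]
Lemma~\ref{lem:K}, \eqref{equ:gL2} and \eqref{equ:gH1} give $\nh{A\bu(t)}{1}\leq C$ for a.e.\ $t\in[1,6]$. By weak lower semicontinuity this holds for all such $t$.
\end{proof}

\begin{theorem}\label{the:global}
For each $\ep\in[0,1]$ there is a compact set $\mathcal{A}_\ep\subset\bb{V}^2$ with $S_\ep(t)\mathcal{A}_\ep=\mathcal{A}_\ep$ for $t\geq0$, which attracts all global weak solutions uniformly in $\bb{H}^2$. The sets $\mathcal{A}_\ep$ are bounded in $\bb{H}^3$ independently of $\ep$.
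\end{theorem}

\begin{proof}
By Propositions~\ref{pro:absorb} and~\ref{pro:reg}, for $t\geq4$ all weak solutions lie in a fixed closed ball of $\bb{V}^3$. This ball is compact in $\bb{V}^2$, so the topologies of $\bb{L}^2$ and $\bb{V}^2$ agree on it. By Lemma~\ref{lem:diffL2}, each $S_\ep(t)$ is $\bb{L}^2$-continuous on bounded subsets of $\bb{V}^2$. The $\omega$-limit set of the ball therefore has the stated properties, by the usual argument \cite[Chapter~10]{Rob01}.
\end{proof}

\section{Exponential attractors}

The following notion, due to \cite{EdeFoiNicTem94}, is phrased here in terms of weak solutions.

\begin{definition}\label{def:exp}
A compact set $\mathcal{M}\subset\bb{H}^1$ is an \emph{exponential attractor} for \eqref{equ:problem} if
\begin{enumerate}
\item $\dimF\mathcal{M}<\infty$;
\item every weak solution starting in $\mathcal{M}$ stays in $\mathcal{M}$;
\item there is $\alpha>0$ such that every global weak solution with $\nh{\bu_0}{1}\leq R$ satisfies $\dist_{\bb{H}^1}(\bu(t),\mathcal{M})\leq C_Re^{-\alpha t}$ for $t\geq0$.
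\end{enumerate}
\end{definition}

\subsection{An abstract theorem}
Apart from convexity, the hypotheses below are the usual ones for H\"older continuous families \cite{EfeMirZel04, Zel23}.

\begin{theorem}\label{the:abstract}
Let $X_1\subset X$ be Banach spaces with compact embedding, and let $B\subset X$ be nonempty, closed, bounded and convex. Suppose that the maps $L_\ep:B\to B$, $\ep\in[0,1]$, satisfy
\[
\|L_\ep x-L_\ep y\|_{X_1}\leq K\|x-y\|_X,\qquad\|L_\ep x-L_{\ep'}x\|_X\leq K|\ep-\ep'|
\]
for some $K>0$. Put $\ell=K+2+2\diam_XB$, and let $N$ balls of $X$ of radius $1/(8K\ell)$ cover the unit ball of $X_1$. Then there are sets $\mathcal{D}_\ep\subset B$, compact in $X$, such that $L_\ep\mathcal{D}_\ep\subset\mathcal{D}_\ep$ and, in the metric of $X$,
\[
\dimF\mathcal{D}_\ep\leq\log_2(1+6N),\qquad
\dist_X(L_\ep^nB,\mathcal{D}_\ep)\leq\ell\,2^{-n},\qquad
\dsym_X(\mathcal{D}_\ep,\mathcal{D}_{\ep'})\leq\ell\,|\ep-\ep'|.
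\]
\end{theorem}

\begin{proof}
All distances are taken in $X$. Let $r_n=2^{-n}$ and $P_n=r_n\bb{Z}\cap[0,1]$. For $n\geq1$ and $p\in P_n$, let $\hat p$ be the largest point of $P_{n-1}$ not exceeding $p$, and put
\[
\phi_{n,p}(\ep)=\min\big\{1,(3-|\ep-p|/r_n)_+\big\}.
\]
We construct finite sets $E_n(p)\subset B$ for $p\in P_n$, and for each $x\in E_n(p)$ a curve $c_{n,p,x}:[0,1]\to B$, said to be of level $n$. We write $T_n(\ep)$ for the set of values at $\ep$ of all curves of level at most $n$, and
\[
U_n(\ep)=\{y\in B:\dist(y,T_n(\ep))\leq2\ell r_n\}.
\]
The construction will have the following properties.
\begin{enumerate}[(a)]
\item The curve $c_{n,p,x}$ is $\ell$-Lipschitz, and it equals $x$ when $|\ep-p|\leq2r_n$.
\item If $n\geq1$, there is $\hat x\in E_{n-1}(\hat p)$ with $\|x-\hat x\|\leq\ell r_n$ and $c_{n,p,x}=c_{n-1,\hat p,\hat x}+\phi_{n,p}\,(x-\hat x)$.
\item If $n\geq1$, then $E_n(p)$ is an $r_n$-dense subset of $L_pU_{n-1}(p)$, and $\#E_n(p)\leq N\,\#T_{n-1}(p)$.
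\end{enumerate}
Once (a) and (b) hold up to level $n\geq1$, each point of $T_n(\ep)$ is within $\ell r_n+\ell|\ep-\ep'|$ of $T_{n-1}(\ep')$. Since $4\ell r_n=2\ell r_{n-1}$, it follows that
\begin{equation}\label{equ:nest}
U_n(\ep)\subset U_{n-1}(\ep')\qquad\text{if }|\ep-\ep'|\leq r_n.
\end{equation}

\emph{Construction.} Fix $x_0\in B$, let $E_0(0)=E_0(1)=\{x_0\}$, and let the curves of level $0$ be constant. Suppose that the levels below $n$ are defined, and let $p\in P_n$. The set $U_{n-1}(p)$ is covered by $\#T_{n-1}(p)$ balls of radius $4\ell r_n$ centred in $B$. The image under $L_p$ of the part of each ball lying in $B$ is contained in a translate of the $X_1$-ball of radius $4K\ell r_n$. It is therefore covered by $N$ balls of radius $r_n/2$. Choosing one point of $L_pU_{n-1}(p)$ in each of these balls that meets it, we obtain $E_n(p)$ satisfying (c).

Let $x=L_py\in E_n(p)$, with $y\in U_{n-1}(p)$. If $n=1$, take $\hat x=x_0$; then $\|x-\hat x\|\leq\diam B\leq\ell r_1$. If $n\geq2$, then $y\in U_{n-2}(\hat p)$ by \eqref{equ:nest}. By (c) at level $n-1$ there is $\hat x\in E_{n-1}(\hat p)$ with $\|L_{\hat p}y-\hat x\|\leq r_{n-1}$, and so $\|x-\hat x\|\leq Kr_n+2r_n\leq\ell r_n$. Define $c_{n,p,x}$ by the formula in (b).

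If $|\ep-p|\leq3r_n$, then $|\ep-\hat p|\leq2r_{n-1}$, so the parent curve $c_{n-1,\hat p,\hat x}$ is constant and equal to $\hat x$ on this interval. There the new curve equals $\hat x+\phi_{n,p}\,(x-\hat x)$, which lies in $B$ by convexity and is $\ell$-Lipschitz. Outside this interval it coincides with the parent curve. This proves (a). The point is that a curve leaves its parent only where the parent is at rest, so the Lipschitz constants do not add up.

\emph{Properties of the limit.} Let $\mathcal{D}_\ep$ be the closure of $\bigcup_nT_n(\ep)$. The Lipschitz estimate is immediate from (a). By (b),
\begin{equation}\label{equ:tail}
\dist(\mathcal{D}_\ep,T_n(\ep))\leq\sum_{j>n}\ell r_j=\ell r_n,\qquad\text{and hence}\qquad\mathcal{D}_\ep=\bigcap_{n\geq1}U_n(\ep).
\end{equation}
For a given $\ep$, at most six points $p\in P_n$ have $\phi_{n,p}(\ep)\neq0$. The other curves of level $n$ add nothing to $T_{n-1}(\ep)$. By (c) and induction, $\#T_n(\ep)\leq(1+6N)^n$. With \eqref{equ:tail}, this proves compactness and the bound on the dimension.

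Finally, let $n\geq1$ and $y\in U_n(\ep)$, and choose $p\in P_n$ with $|\ep-p|\leq r_n$. By \eqref{equ:nest} and (c), $L_\ep y$ is within $(K+1)r_n\leq2\ell r_{n+1}$ of $E_n(p)$. By (a), $E_n(p)\subset T_n(\ep)$. Thus $L_\ep U_n(\ep)\subset U_{n+1}(\ep)$. This gives $L_\ep\mathcal{D}_\ep\subset\mathcal{D}_\ep$ by \eqref{equ:tail}. Since $U_1(\ep)=B$, it also gives $L_\ep^nB\subset U_{n+1}(\ep)$, which implies the attraction estimate.
\end{proof}

\subsection{A Lipschitz family of exponential attractors}

\begin{theorem}\label{the:main}
Let $d\leq3$ and $m\in\{1,3\}$, and let the assumptions of Section~\ref{subsec:assum} hold. There are exponential attractors $\mathcal{M}_\ep$, $\ep\in[0,1]$, for \eqref{equ:problem}, and constants $C,D,\alpha>0$ independent of $\ep$, such that:
\begin{enumerate}
\item $\mathcal{M}_\ep$ lies in the ball of radius $C$ in $\bb{V}^3$, and $\dimF\mathcal{M}_\ep\leq D$;
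\item every global weak solution satisfies
\[
\dist_{\bb{H}^1}(\bu(t),\mathcal{M}_\ep)\leq Ce^{-\alpha t}\qquad\text{for }t\geq6,
\]
and the same holds for all $t\geq0$ with a constant depending only on a bound for $\nh{\bu_0}{1}$;
\item for all $\ep,\ep'\in[0,1]$,
\[
\dsym_{\bb{H}^1}(\mathcal{M}_\ep,\mathcal{M}_{\ep'})\leq C|\ep-\ep'|.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:param} and Proposition~\ref{pro:reg},
\begin{equation}\label{equ:joint}
\nh{S_\ep(t)\bu_0-S_{\ep'}(t')\bv_0}{1}\leq C\big(\|\bu_0-\bv_0\|+|\ep-\ep'|+|t-t'|\big)
\end{equation}
for $\bu_0,\bv_0\in B$, $\ep,\ep'\in[0,1]$ and $t,t'\in[3,6]$. The ball $B$ is convex and closed in $\bb{L}^2$, and $L_\ep=S_\ep(3)$ maps it into itself. So Theorem~\ref{the:abstract} applies with $X=\bb{L}^2$ and $X_1=\bb{H}^1$. Define
\[
\mathcal{M}_\ep=\bigcup_{t\in[3,6]}S_\ep(t)\mathcal{D}_\ep.
\]
By \eqref{equ:joint}, this is the image of $[3,6]\times\mathcal{D}_\ep$ under a Lipschitz map into $\bb{H}^1$. Hence it is compact, and its dimension is at most $1+\log_2(1+6N)$. Proposition~\ref{pro:reg} gives the bound in $\bb{V}^3$. Positive invariance follows from $S_\ep(3)\mathcal{D}_\ep\subset\mathcal{D}_\ep$ and the uniqueness in Theorem~\ref{the:sol}(1). Assertion (3) follows from \eqref{equ:joint} and the Lipschitz dependence of $\mathcal{D}_\ep$.

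For $t\geq6$ write $t=3+3n+s$ with $n\geq0$ and $s\in[3,6]$. Since $\bu(3)\in B$, \eqref{equ:joint} gives
\[
\dist_{\bb{H}^1}(\bu(t),\mathcal{M}_\ep)\leq C\dist_{\bb{L}^2}\big(L_\ep^n\bu(3),\mathcal{D}_\ep\big)\leq C2^{-n}.
\]
For $t\leq6$ use \eqref{equ:weakbound}. This proves (2).
\end{proof}

The invariant set $\mathcal{A}_\ep$ is contained in $\mathcal{M}_\ep$ by (2). We obtain the following improvement of the bound $C\ep^{-4d}$ in \cite{GST}.

\begin{corollary}\label{cor:dim}
$\sup_{\ep\in[0,1]}\dimF\mathcal{A}_\ep<\infty$.
\end{corollary}

Interpolation with the bound in $\bb{H}^3$ shows that the sets $\mathcal{M}_\ep$ also have uniformly bounded dimension, and attract at a uniform exponential rate, in the metric of $\bb{H}^2$.

\subsection{Optimality of the exponent}
Exponential attractors are not unique, so a lower bound has to apply to every possible choice of them.

\begin{theorem}\label{the:sharp}
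Let $d\leq3$ and $m\in\{1,3\}$, and let $\mathscr{O}$ be the unit ball. Take
\[
\sigma=\kappa_2=\beta_1=1,\qquad\bff{\nu}(x)=x,\qquad\chi=\lambda_1=\lambda_2=0,\qquad\mathcal{S}=0,\qquad\Pd=0,
\]
with $\gamma$ and $\beta_2$ arbitrary. There is $\kappa_1>0$ for which no family of exponential attractors $\mathcal{M}_\ep$ satisfies
\begin{equation}\label{equ:toofast}
\dsym_{\bb{H}^1}(\mathcal{M}_\ep,\mathcal{M}_0)=O(\ep^k)\quad\text{as }\ep\to0,\qquad\text{with }k>1.
\end{equation}
\end{theorem}

\begin{proof}
The idea is that \eqref{equ:toofast} forces $\mathcal{M}_0$ to approximate solutions along which $\ep$ is switched in time, and these fill out arbitrarily many directions.

By uniqueness, the functions $u\bff{e}$ with $u$ radial and scalar form an invariant subspace of $\bb{V}^2$. We identify $u\bff{e}$ with $u$. On this subspace the equation is
\[
\partial_tu=H+\ep AH+x\cdot\nabla u,\qquad H=\Delta u-f(u),\qquad f(u)=u^3-\kappa_1u.
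\]

\emph{Step 1: an equilibrium.} Let $\omega=e^{|x|^2/2}$. The operator $-\Delta-x\cdot\nabla=-\omega^{-1}\nabla\cdot(\omega\nabla)$, with Neumann conditions, is self-adjoint on the radial functions of $L^2(\omega\,\mathrm{d}x)$, and its eigenvalues there are simple. By bifurcation from a positive one \cite{CraRab71}, for some $\kappa_1>0$ there is a smooth, radial, nonconstant equilibrium $u_*$ of the problem with $\ep=0$. Its field is $H_*=-ru_*'(r)$, where $r=|x|$. Since $u_*'(1)=0$,
\begin{equation}\label{equ:incompatible}
\partial_{\bff{n}}H_*=-u_*''(1)=-f(u_*(1))\neq0.
\end{equation}
Indeed, if $f(u_*(1))=0$, then $u_*$ would be constant by uniqueness for the radial ODE.

The operator $\mathcal{L}=-\Delta-x\cdot\nabla+f'(u_*)$ is self-adjoint on the same space. It has simple eigenvalues $\mu_i$ and smooth orthonormal eigenfunctions $\varphi_i$. Put $q_i=\inpro{\nabla H_*}{\nabla(\omega\varphi_i)}$. We claim that infinitely many $q_i$ are nonzero. Otherwise $q=\sum q_i\varphi_i$ is smooth, and by density $\inpro{\nabla H_*}{\nabla\zeta}=\inpro{q}{\zeta}$ for all radial $\zeta\in H^1$. This forces $\partial_{\bff{n}}H_*=0$, contrary to \eqref{equ:incompatible}. Fix $n\in\bb{N}$ and relabel so that $q_1,\dots,q_n\neq0$. From now on constants may depend on $n$.

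\emph{Step 2: switching the parameter.} Let $\varrho>0$ be small and $\vec\ep=(\ep_1,\dots,\ep_n)\in(0,\varrho]^n$. Let $u$ start from $u_*$ and solve the equation with the parameter $\ep(t)=\ep_j$ on $(n-j,n-j+1)$, for $j=n,\dots,1$. Put $w=u-u_*$. Applying \eqref{equ:strongbound} and Lemma~\ref{lem:diffL2} on each of the $n$ intervals, we get
\[
\sup_{[0,n]}\|w\|\leq C\varrho,\qquad\sup_{[0,n]}\nh{w}{2}^2+\int_0^n\nh{w}{3}^2\dt\leq C.
\]
We have $\partial_tw+\mathcal{L}w=\ep(t)AH-3u_*w^2-w^3$. Hence $a_i=\inpro{w}{\omega\varphi_i}$ satisfies
\[
a_i'+\mu_ia_i=\ep(t)q_i+\ep(t)\inpro{\nabla(H-H_*)}{\nabla(\omega\varphi_i)}+O(\varrho^2).
\]
Integration by parts, the trace inequality and interpolation give
\[
|\inpro{\nabla(H-H_*)}{\nabla(\omega\varphi_i)}|\leq C\|H-H_*\|^{1/2}\nh{H-H_*}{1}^{1/2}
\leq C\nh{w}{2}^{1/2}\nh{w}{3}^{1/2}\leq C\|w\|^{1/6}\nh{w}{3}^{5/6}.
\]
Define $\Pi:\bb{L}^2\to\bb{R}^n$ by $(\Pi\bv)_i=\inpro{\bv\cdot\bff{e}-u_*}{\omega\varphi_i}$. It follows that
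\begin{equation}\label{equ:vandermonde}
\Pi u(n)=W\vec\ep+O(\varrho^{7/6}),\qquad W_{ij}=q_i\,e^{-\mu_i(j-1)}\int_0^1e^{-\mu_is}\ds.
\end{equation}
Up to nonzero row factors, $W$ is a Vandermonde matrix with distinct nodes, so it is invertible.

\emph{Step 3: counting.} Suppose that \eqref{equ:toofast} holds. We may assume $k\leq7/6$. We claim that $\dist_{\bb{L}^2}(u(j),\mathcal{M}_0)\leq C\varrho^k$ for $j=0,\dots,n$. For $j=0$ this holds because the closed attracting set $\mathcal{M}_0$ contains the equilibrium $u_*$. Assume it for some $j<n$, and let $\ep$ be the parameter in use on $(j,j+1)$. By \eqref{equ:toofast} there is $\bv_0\in\mathcal{M}_\ep$ with $\|u(j)-\bv_0\|\leq C\varrho^k$, and $\nh{\bv_0}{1}\leq C$. A weak solution $\bv$ starting from $\bv_0$ has $\bv(1)\in\mathcal{M}_\ep$. By \eqref{equ:weakbound} and Lemma~\ref{lem:diffL2}, $\|u(j+1)-\bv(1)\|\leq C\varrho^k$. A second use of \eqref{equ:toofast} completes the induction.

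By the claim and \eqref{equ:vandermonde}, the $C\varrho^k$-neighbourhood of $\Pi\mathcal{M}_0$ contains the parallelepiped $W(0,\varrho]^n$, whose volume is $c\varrho^n$. Since $\Pi$ is Lipschitz, at least $c\varrho^{-n(k-1)}$ balls of radius $\varrho^k$ are needed to cover $\mathcal{M}_0$. Letting $\varrho\to0$ gives $\dimF\mathcal{M}_0\geq n(k-1)/k$. As $n$ is arbitrary, this contradicts Definition~\ref{def:exp}.
\end{proof}

\begin{remark}\label{rem:layer}
In this example the solutions $S_\ep(\cdot)u_*$ are not bounded in $L^2(I;\bb{H}^4)$ as $\ep\to0$, on any time interval $I$. Otherwise, since they converge to $u_*$ by Lemma~\ref{lem:diffL2}, the condition $\partial_{\bff{n}}H=0$ would pass to the limit and contradict \eqref{equ:incompatible}. Thus the uniform $\bb{H}^4$ bound stated in \cite[Appendix~C]{GST}, and used there to compare $S_\ep$ with $S_0$, cannot hold without further compatibility conditions at the boundary. Lemma~\ref{lem:param} proves that comparison without it.
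\end{remark}

\appendix

\section{An excess decay lemma}

The next lemma is a variant of the classical step in partial regularity theory; compare \cite{GiaStr82}. We include the proof because of the weight $\rho$ and the unbounded forcing term. Let $Q_r=(-r^2,0)\times B_r$, let $(\bU)_r$ be the mean of $\bU$ over $Q_r$, and put
\begin{equation}\label{equ:excess}
X(r)=r^{1/4}+\Big(\frac{1}{|Q_r|}\int_{Q_r}|\bU-(\bU)_r|^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:excess}
For each $M\geq1$ there are $\theta\in(0,\frac14)$ and $\eta_1>0$ with the following property. Let $r\leq1$. Let $\rho$ and the symmetric matrix $b$ be $M$-Lipschitz functions on $B_r$, with $M^{-1}\leq\rho\leq M$ and $M^{-1}I\leq b\leq MI$. Let $\bU\in L^2(-r^2,0;H^1(B_r))$ be a weak solution of \eqref{equ:chart} in $Q_r$, with $|\bU|\leq M$ and $\sup_t\|\bff{h}(t)\|_{L^2(B_r)}\leq M$. If $X(r)\leq\eta_1$, then $X(\theta r)\leq\frac12X(r)$.
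\end{lemma}

\begin{proof}
Since $b$ is symmetric and the triple product is alternating,
\begin{equation}\label{equ:coercive}
b^{ij}\big(a(\bff{p})\bff{q}_j\big)\cdot\bff{q}_i=\sigma b^{ij}\bff{q}_j\cdot\bff{q}_i\geq\sigma M^{-1}\textstyle\sum_i|\bff{q}_i|^2.
\end{equation}
Consider first a solution $\bV$ of $\rho_0\partial_t\bV=b_0^{ij}a(\bff{p})\partial_i\partial_j\bV$ in $Q_{1/2}$, where $\rho_0$, $b_0$ and $\bff{p}$ are constants obeying the above bounds and $\int_{Q_{1/2}}|\bV|^2\leq|Q_1|$. By \eqref{equ:coercive}, Caccioppoli's inequality holds for $\bV$ and all its difference quotients. Hence $|\nabla\bV|+|\partial_t\bV|\leq C(M)$ on $Q_{1/4}$, and the oscillation of $\bV$ on $Q_\theta$ is at most $C_1(M)\theta$. Fix $\theta<\frac14$ with $C_1\theta+\theta^{1/4}<\frac12$.

Suppose that no $\eta_1$ works. Then there are solutions $\bU_n$ and radii $r_n$ with $\delta_n:=X_n(r_n)\to0$ and $X_n(\theta r_n)>\delta_n/2$. Note that $r_n^{1/4}\leq\delta_n$. Put $\bff{p}_n=(\bU_n)_{r_n}$ and $\bV_n(t,y)=(\bU_n(r_n^2t,r_ny)-\bff{p}_n)/\delta_n$. Then $\int_{Q_1}|\bV_n|^2\leq|Q_1|$ and, with the rescaled coefficients,
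\[
\rho_n\partial_t\bV_n=\partial_i\big(b_n^{ij}a(\bff{p}_n+\delta_n\bV_n)\partial_j\bV_n\big)+\bff{h}_n,\qquad
\sup_t\|\bff{h}_n\|_{L^2(B_1)}\leq Mr_n^{2-d/2}/\delta_n\leq Mr_n^{1/4}\to0.
\]
Along a subsequence, $\rho_n$ and $b_n$ converge uniformly to constants, $\bff{p}_n\to\bff{p}$, and $a(\bff{p}_n+\delta_n\bV_n)\to a(\bff{p})$ boundedly almost everywhere. By \eqref{equ:coercive} and Caccioppoli's inequality, $\rho_n\bV_n$ is bounded in $L^2(H^1)$ on $Q_{1/2}$. By the equation, its time derivative is bounded in $L^2(H^{-1})$. The Aubin--Lions lemma gives a subsequence of $\bV_n$ converging in $L^2(Q_{1/2})$ to a solution $\bV$ of the type considered above. Therefore
\[
\limsup_{n\to\infty}X_n(\theta r_n)/\delta_n\leq\theta^{1/4}+C_1\theta<\tfrac12,
\]
which is a contradiction.
\end{proof}

\section{Estimates on the difference of two solutions}

Let $\bu$ and $\bv$ solve \eqref{equ:E} with parameters $\ep$ and $\ep'$, respectively. Put $\bw=\bu-\bv$ and $\delta=\ep-\ep'$. With the operator $\mathcal{K}=\sigma+\ep A-\gamma\bu\times$ of Lemma~\ref{lem:K},
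\begin{equation}\label{equ:diff}
\partial_t\bw+\mathcal{K}A\bw+\delta A^2\bv
=\gamma\bw\times A\bv+\bg_0(\bu)-\bg_0(\bv)+\ep\big(\bg_1(\bu)-\bg_1(\bv)\big)+\delta\bg_1(\bv).
\end{equation}
The first two lemmas use nothing beyond Lemma~\ref{lem:nonlin}. The third uses Proposition~\ref{pro:reg} and is needed only for Theorem~\ref{the:main}.

\begin{lemma}\label{lem:diffL2}
Let $\bu\in L^\infty(0,T;\bb{H}^1)\cap L^2(0,T;\bb{V}^2)$, and let $\bv$ be a strong solution with $\nh{\bv}{2}\leq R$ on $[0,T]$. Then
\[
\sup_{[0,T]}\|\bw\|^2+\int_0^T\nh{\bw}{1}^2\dt
\leq C_R\Big(\|\bw(0)\|^2+\delta^2\int_0^T(1+\nh{\bv}{3}^2)\dt\Big)\exp\Big(C_R\int_0^T(1+\|\bu\|_\infty^4)\dt\Big).
\]
The last integral is finite by \eqref{equ:GN1}.
\end{lemma}

\begin{proof}
We have $\bw\in L^2(\bb{V}^2)\cap H^1(\bb{V}^{-2})$, so we may test \eqref{equ:diff} with $\bw$. The two precession terms combine to give
\[
\inpro{\bu\times A\bu-\bv\times A\bv}{\bw}=\inpro{\bu\times\partial_j\bu-\bv\times\partial_j\bv}{\partial_j\bw}
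=\inpro{\bw\times\partial_j\bv}{\partial_j\bw},
\]
which is at most $C_R\|\bw\|^{1/2}\nh{\bw}{1}^{3/2}$ in absolute value. The term with $\bg_0$ is bounded by \eqref{equ:g0lip}. Further,
\begin{align*}
\inpro{\bg_1(\bu)-\bg_1(\bv)}{\bw}&=-\inpro{\bff{f}(\bu)-\bff{f}(\bv)}{A\bw}-\inpro{\Delta\Pd\bw}{\bw}
\leq\|A\bw\|^2+C_R(1+\|\bu\|_\infty^4)\|\bw\|^2,\\
|\inpro{\bg_1(\bv)-A^2\bv}{\bw}|&\leq C_R(1+\nh{\bv}{3})\nh{\bw}{1}.
\end{align*}
By Young's inequality,
\[
\ddt\|\bw\|^2+\sigma\nh{\bw}{1}^2\leq C_R(1+\|\bu\|_\infty^4)\|\bw\|^2+C_R\delta^2(1+\nh{\bv}{3}^2).
\]
Gronwall's lemma gives the result.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $\ep=\ep'$, and let $\bu,\bv$ be strong solutions bounded by $R$ in $\bb{H}^2$ on $[0,T]$. Then for $t\leq T$,
\[
t\nh{\bw(t)}{1}^2+\int_0^ts\nh{\bw(s)}{2}^2\ds\leq C(R,T)\|\bw(0)\|^2.
\]
\end{lemma}

\begin{proof}
Test \eqref{equ:diff} with $A\bw$. By \eqref{equ:g0lip} and \eqref{equ:g1lip},
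\[
\frac12\ddt\|\nabla\bw\|^2+\sigma\|A\bw\|^2+\ep\|\nabla A\bw\|^2\leq C_R\big(\|\bw\|_\infty+\nh{\bw}{1}+\ep\|A\bw\|\big)\|A\bw\|.
\]
Using \eqref{equ:GN1} and $\|A\bw\|^2\leq\|\nabla\bw\|\|\nabla A\bw\|$, we obtain $\ddt\|\nabla\bw\|^2+\sigma\|A\bw\|^2\leq C_R\nh{\bw}{1}^2$. Multiply by $t$, integrate, and apply Lemma~\ref{lem:diffL2}.
\end{proof}

\begin{lemma}\label{lem:param}
For $\bu_0,\bv_0\in B$, $\ep,\ep'\in[0,1]$ and $t\in[3,6]$,
\[
\nh{S_\ep(t)\bu_0-S_{\ep'}(t)\bv_0}{1}\leq C\big(\|\bu_0-\bv_0\|+|\ep-\ep'|\big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:smooth} and symmetry we may assume $\delta>0$, so that $\ep>0$. Lemma~\ref{lem:diffL2} and \eqref{equ:strongbound} give
\begin{equation}\label{equ:wL2}
\sup_{[0,6]}\|\bw\|^2+\int_0^6\nh{\bw}{1}^2\dt\leq C\big(\|\bw(0)\|^2+\delta^2\big).
\end{equation}
We cannot simply test \eqref{equ:diff} with $A\bw$, since $A^2\bv$ is not uniformly bounded in $L^2(\bb{L}^2)$. We remove this term by the corrector
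\[
\by(t)=\mathcal{K}(t)^{-1}A\bv(t),\qquad t\in[1,6].
\]
By Lemma~\ref{lem:K} and Proposition~\ref{pro:reg},
\begin{equation}\label{equ:y}
\nh{\by}{1}+\ep\nh{\by}{2}\leq C.
\end{equation}
Also $\ep A\by=A\bv-\sigma\by+\gamma\bu\times\by\in\bb{H}^1$, so $\by\in L^\infty(1,6;\bb{V}^3)$ for each fixed $\ep$. The identity
\[
\mathcal{K}(t+h)\big(\by(t+h)-\by(t)\big)=A\bv(t+h)-A\bv(t)+\gamma\big(\bu(t+h)-\bu(t)\big)\times\by(t)
\]
and the bound on $\mathcal{K}^{-1}$ show that $\by\in H^1(1,6;\bb{L}^2)$, with $\|\partial_t\by\|\leq C(\nh{\partial_t\bv}{2}+\nh{\partial_t\bu}{1})$. Thus $\int_1^6\|\partial_t\by\|^2\dt\leq C$ by Proposition~\ref{pro:reg}.

Both $\bu$ and $\by$ satisfy the Neumann condition, hence so does $\bu\times\by$. Therefore, in $\bb{V}^{-1}$,
\[
A^2\bv=A\mathcal{K}\by=\mathcal{K}A\by-\bff{r},\qquad\bff{r}=\gamma\big(A\bu\times\by-2\,\partial_j\bu\times\partial_j\by\big),
\]
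and $\|\bff{r}\|\leq C\nh{\bu}{3}\nh{\by}{1}\leq C$. Consequently $\bz=\bw+\delta\by$ satisfies
\[
\partial_t\bz+\mathcal{K}A\bz=\bff{h},
\]
where $\bff{h}$ is the right side of \eqref{equ:diff} plus $\delta(\bff{r}+\partial_t\by)$. We have $\|\bw\times A\bv\|\leq C\nh{\bw}{1}\nh{\bv}{3}$. With \eqref{equ:gL2}, \eqref{equ:g0lip}, \eqref{equ:g1lip} and \eqref{equ:y}, this gives
\[
\|\bff{h}\|\leq C\big(\nh{\bw}{1}+\ep\nh{\bw}{2}\big)+C\delta(1+\|\partial_t\by\|)
\leq C\big(\nh{\bz}{1}+\ep\|A\bz\|\big)+C\delta(1+\|\partial_t\by\|).
\]
Since $\bz\in L^2(\bb{V}^3)\cap H^1(\bb{L}^2)$, we may test with $A\bz$:
\[
\frac12\ddt\|\nabla\bz\|^2+\sigma\|A\bz\|^2+\ep\|\nabla A\bz\|^2\leq\|\bff{h}\|\|A\bz\|.
\]
Using $C\ep\|A\bz\|^2\leq\ep\|\nabla A\bz\|^2+C'\|\nabla\bz\|^2$, we arrive at
\[
\ddt\|\nabla\bz\|^2\leq C\nh{\bz}{1}^2+C\delta^2\big(1+\|\partial_t\by\|^2\big).
\]
Integrate from $s\in[1,2]$ to $t\in[3,6]$, and average over $s$. By \eqref{equ:wL2} and \eqref{equ:y} we get $\nh{\bz(t)}{1}^2\leq C(\|\bw(0)\|^2+\delta^2)$. The same bound for $\bw=\bz-\delta\by$ follows from \eqref{equ:y}.
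\end{proof}

\end{document}
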